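\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\kk}{\Bbbk}
\newcommand{\s}{\mathfrak s}
\newcommand{\tor}{\mathfrak t}
\newcommand{\cC}{\mathcal C}
\newcommand{\cM}{\mathcal M}
\newcommand{\mcg}{\mathrm{Mod}}
\newcommand{\spinc}{\ensuremath{\mathrm{Spin}^c}}
\newcommand{\hfh}{\widehat{HF}}
\newcommand{\hfk}{\widehat{HFK}}
\newcommand{\cfa}{\widehat{CFA}}
\newcommand{\cfd}{\widehat{CFD}}
\DeclareMathOperator{\rk}{rk}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thmmain}{Theorem \ref{thm_main}}
\newtheorem*{thmhyp}{Theorem \ref{thm_hyp}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\title{The Total Dimension of Heegaard Floer Homology\\ Detects Every Nontrivial Mapping Class}
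\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\varphi$ be a nontrivial mapping class of a closed surface of genus at least two. We show that mutation by $\varphi$ along a separating surface can change the total dimension of $\hfh$ with coefficients in $\F_2$. The change can be arbitrarily large, with both manifolds hyperbolic. Clarkson detected every mapping class by total rank except the genus-two hyperelliptic involution, and Baldwin and Sivek conjectured that this involution always preserves the rank. Our result disproves their conjecture for $\hfh$ over $\F_2$.
\end{abstract}

\section{Introduction}

The Heegaard Floer homology of Ozsv\'ath and Szab\'o associates to a closed, oriented three-manifold $M$ a group $\hfh(M)$, which splits over \spinc{} structures \cite{OSprop}. The coarsest information in this group is its size,
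\[ r(M)=\dim_{\F_2}\hfh(M;\F_2). \]
In this paper we determine which mapping classes can change $r$ by mutation.

We use the terminology of Clarkson \cite{Cl}. Let $S_g$ be the closed, oriented surface of genus $g\ge2$ and let $\mcg(S_g)$ be its group of orientation-preserving mapping classes. A \emph{manifold-surface pair} $(M,f)$ consists of a closed, connected, oriented three-manifold and an embedding $f\colon S_g\to M$ with separating image. For $\varphi\in\mcg(S_g)$, the \emph{mutant} $M_f^\varphi$ is obtained by changing the gluing of the two sides by $\varphi$. We write $\tau\in\mcg(S_2)$ for the hyperelliptic involution.

\begin{thm}\label{thm_main}
For every $g\ge 2$ and every nontrivial $\varphi\in\mcg(S_g)$, there is a manifold-surface pair $(M,f)$ with $r(M)\ne r(M_f^\varphi)$.
\end{thm}

Clarkson proved that each nontrivial mapping class can change the rank of the part of $\hfh$ in non-torsion \spinc{} structures, and that each one other than $\tau$ can change the total rank \cite{Cl}. The new case of Theorem \ref{thm_main} is therefore $\varphi=\tau$. In this case the opposite answer was conjectured by Baldwin and Sivek \cite[\S1.4]{BS}.

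Section \ref{sec_reform} reduces the theorem to two propositions. The first, proved in Section \ref{sec_genus2}, gives a genus-two mutation that changes a sum of dimensions of Heegaard Floer groups with coefficients twisted by cube roots of unity. The second, proved in Section \ref{sec_seifert}, expresses such a sum as a linear combination of \emph{untwisted} dimensions of other manifolds. These manifolds are obtained by gluing in Seifert fibered pieces away from the mutation surface. We combine the two propositions in Section \ref{sec_proof}.

In Section \ref{sec_hyp} we show that the phenomenon is unbounded, and that it needs neither essential tori nor compressible surfaces.

\begin{thm}\label{thm_hyp}
For every $g\ge 2$, every nontrivial $\varphi\in\mcg(S_g)$ and every $n$, there is a manifold-surface pair $(M,f)$ such that $M$ and $M_f^\varphi$ are hyperbolic, the surface is incompressible in both, and
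\[ |r(M)-r(M_f^\varphi)|>n. \]
\end{thm}

The hypothesis $g\geq2$ is necessary. Hanselman, Rasmussen and Watson showed that regluing a separating torus by the elliptic involution preserves $r$ \cite{HRW}. Several other results had also pointed toward invariance under $\tau$. Ruberman proved it for the instanton homology of homology spheres over $\F_2$ \cite{Ru}. Moore and Starkston found infinitely many genus-two mutant pairs of knots with equal total dimension of $\hfk$ \cite{MS}. Zibrowius proved that Conway mutation preserves $\delta$-graded $\hfk$ \cite{Zi}.

Our argument uses bordered Floer homology, so it is carried out in characteristic two. By the universal coefficient theorem, our mutants also have non-isomorphic integral groups $\hfh(\,\cdot\,;\Z)$, even with all gradings forgotten. For $\varphi=\tau$ we do not prove that the free ranks of these integral groups differ. Section \ref{sec_impl} discusses consequences and the questions that remain.

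\section{Theorem reformulation}\label{sec_reform}

\begin{defn}
A class $\varphi\in\mcg(S_g)$ is \emph{$r$-invisible} if $r(M)=r(M_f^\varphi)$ for every manifold-surface pair $(M,f)$.
\end{defn}

The following is Clarkson's theorem on total rank, read with $\F_2$ coefficients.

\begin{prop}[Clarkson]\label{prop_cl}
An $r$-invisible mapping class is either the identity or $\tau$.
\end{prop}

\begin{proof}
The $r$-invisible classes form a normal subgroup. Indeed, mutation by a product is a sequence of mutations, and mutation by a conjugate is mutation along a reparametrized surface. A normal subgroup containing no pseudo-Anosov element of the Torelli group is trivial or generated by $\tau$ \cite[\S2]{Cl}. For each such element $\varphi$, Clarkson constructs a mutant of $S^1\times S^2$ by a power of $\varphi$ whose $\hfh$ has rank greater than two \cite[\S\S4, 6]{Cl}. The dimension over $\F_2$ is at least the rank, and $r(S^1\times S^2)=2$. So $\varphi$ is not $r$-invisible.
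\end{proof}

It remains to show that $\tau$ is not $r$-invisible. Let $\kk$ be the algebraic closure of $\F_2$, and let $\mu_3\subset\kk^\times$ be the group of cube roots of unity. A character $\chi\colon H_2(Y;\Z)\to\kk^\times$ defines twisted groups $\hfh(Y,\s;\chi)$ over $\kk$ \cite[\S8]{OSprop}. We denote their dimensions by $r(Y,\s;\chi)$, and the sum over $\s$ by $r(Y;\chi)$. Thus $r(Y;1)=r(Y)$. For an oriented knot $\gamma$ and $z\in\kk^\times$, let $z^\gamma$ be the character $P\mapsto z^{\gamma\cdot P}$.

\begin{prop}\label{prop_twisted}
There are a genus-two manifold-surface pair $(Y,f)$, with mutant $Y^\tau$, and oriented knots $\gamma_1,\gamma_2$ on opposite sides of the surface, with the following properties. The knots are linearly independent in the rational homology of both $Y$ and $Y^\tau$, and
\[
\sum_{\zeta_1,\zeta_2\in\mu_3} r(Y;\zeta_1^{\gamma_1}\zeta_2^{\gamma_2})
\;>\;\sum_{\zeta_1,\zeta_2\in\mu_3} r(Y^\tau;\zeta_1^{\gamma_1}\zeta_2^{\gamma_2}).
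\]
\end{prop}

A framing of a knot $\gamma\subset Y$ parametrizes the boundary of its exterior; we fix the convention in Section \ref{sec_seifert}. Given a bordered manifold $G$ with torus boundary, let $Y_\gamma(G)$ be the result of replacing a tubular neighborhood of $\gamma$ with $G$.

\begin{prop}\label{prop_untwist}
For each integer $d\ge4$ with $d\equiv1\pmod 3$, there are a finite set $\mathcal G_d$ of bordered manifolds with torus boundary and rational numbers $c_{d,G}$, for $G\in\mathcal G_d$, with the following property. Let $\gamma$ be a framed knot of infinite order in $H_1(Y;\Z)$, let $\eta$ be a knot disjoint from $\gamma$, and let $z\in\kk^\times$. Then for all sufficiently large such $d$,
\[
\sum_{\zeta\in\mu_3} r(Y;z^\eta\zeta^\gamma)=\sum_{G\in\mathcal G_d}c_{d,G}\; r(Y_\gamma(G);z^\eta).
\]
\end{prop}

\section{Genus-two hyperelliptic involution}\label{sec_genus2}

In this section we prove Proposition \ref{prop_twisted}. The manifolds $Y$ and $Y^\tau$ will be diffeomorphic, but the diffeomorphism will change the homology class of $\gamma_1$.

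\subsection{Twisted coefficients}

The adjunction inequality and the K\"unneth formulas hold with twisted coefficients. Also, $r(Y,\s;\chi)$ is upper semicontinuous in $\chi$, because the entries of the differential are Laurent polynomials in $\chi$. We need the following standard observation.

\begin{lem}\label{lem_c1}
For $z\in\kk^\times$, multiplying $\chi$ by the character $P\mapsto z^{\langle c_1(\s),P\rangle/2}$ does not change $r(Y,\s;\chi)$.
\end{lem}

\begin{proof}
Join a fixed generator to each generator $x$ by a domain $D_x$ missing the basepoint. A domain $D$ from $x$ to $y$ counted in the differential has weight $\chi(P)$, where $P=D_x+D-D_y$. The Maslov index formula gives $\langle c_1(\s),P\rangle=\mu(D_x)-\mu(D_y)+1$. Choose $w$ with $w^2=z$. The change of character then amounts to rescaling each $x$ by $w^{\pm\mu(D_x)}$ and the whole differential by $w$.
\end{proof}

Next we recall the zero-surgery formula. Let $K\subset W$ be a null-homologous knot with Seifert surface $F$, let $\tor$ be a torsion \spinc{} structure on $W$, and let $\chi_W$ be a character of $H_2(W)$. Write $\cC(K)$ for the twisted knot Floer complex in $\tor$. It is a free complex over $\kk[U,V]$, where $U$ and $V$ have Maslov degrees $-2$ and $0$ and Alexander degrees $-1$ and $1$. Let $A_j(K)$ be the part of $H_*(\cC(K)/(UV))$ in Alexander grading $j$, and put $B(K)=\hfh(W,\tor;\chi_W)$. There are maps
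\[ v_j,h_j\colon A_j(K)\to B(K). \]
The map $v_j$ is induced by setting $U=0$ and $V=1$. The map $h_j$ is induced by setting $U=1$ and $V=0$ and then moving the basepoint. For $j\ge g(F)$, both $v_j$ and $h_{-j}$ are isomorphisms.

Extend $\chi_W$ to a character $\chi$ of $H_2(W_0(K))$ with value $s$ on the capped-off surface $\hat F$. Let $\tor_j$ be the \spinc{} structure on $W_0(K)$ that agrees with $\tor$ on the knot exterior and has $\langle c_1(\tor_j),\hat F\rangle=2j$. Then
\begin{equation}\label{eq_cone}
r(W_0(K),\tor_j;\chi)=\dim A_j(K)+\dim B(K)-2\rk(v_j+s\,h_j).
\end{equation}
This is the hat version of the mapping cone formula \cite[\S4.8]{OSint}. For $b_1(W)>0$ and twisted coefficients, see \cite[\S2.3]{LR} and \cite[\S3]{Ni}.

We use \eqref{eq_cone} only when $B(K)=0$ or $\chi_W=1$. In the second case, $v_j$ preserves degree and commutes with the action of $H_1(W)$, and $h_j$ lowers degree by $2j$. If moreover $\tor$ is self-conjugate, then conjugation symmetry shows that the images of $v_0$ and $h_0$ have the same dimension in each degree.

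\subsection{The manifold and its mutant}

Let $K_1$ and $K_2$ be the right- and left-handed trefoils, with exteriors $E_1$ and $E_2$. The zero-surgery $Z$ on $K_1\#K_2$ is the union of $E_1$ and $E_2$ along their boundaries, with meridians matched and Seifert longitudes matched. Let $c\subset Z$ be the longitude in this common torus. It bounds genus-one surfaces $F_1\subset E_1$ and $F_2\subset E_2$. Let $T$ be a genus-one surface with one boundary component, and set
\[ Y=(Z\setminus\nu(c))\cup(T\times S^1), \]
where $\partial T$ is glued to the Seifert longitude of $c$ and the $S^1$ factor to its meridian. The manifold $T\times S^1$ is the exterior of the Borromean knot $J\subset\#^2(S^1\times S^2)$. Hence $Y$ is the zero-surgery on
\[ c\#J\subset W=Z\,\#\,\big(\#^2(S^1\times S^2)\big). \]

The torus $\partial E_1$ meets the exterior of $c$ in an annulus. Capping this annulus with two parallel copies of $T$ gives a genus-two surface $\Sigma\subset Y$, which will be the image of $f$. It separates $Y$ into pieces
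\[ Y_i\cong E_i\cup(T\times[0,1]),\qquad i=1,2, \]
where $\partial T\times[0,1]$ is attached to a longitudinal annulus in $\partial E_i$.

Let $a,b\subset T$ be simple closed curves meeting once, and let $\hat F_i=F_i\cup-T\subset Y_i$. Then $H_2(Y;\Z)$ has basis $\hat F_1$, $\hat F_2$, $a\times S^1$, $b\times S^1$. The three classes $\hat F_1$, $\hat F_2$ and $\hat F_1-\hat F_2$ are represented by surfaces of genus two. Let $m_i\subset Y_i$ be a meridian of $K_i$, oriented so that $m_i\cdot\hat F_j=\delta_{ij}$. Then $m_1,m_2,a,b$ form a basis of $H_1(Y;\Z)\cong\Z^4$. Choose knots $\gamma_i$ in the interior of $Y_i$ with
\[ [\gamma_1]=m_1+a\in H_1(Y_1),\qquad [\gamma_2]=m_2-a\in H_1(Y_2). \]

\begin{lem}\label{lem_mutant}
There is a diffeomorphism $Y^\tau\to Y$ carrying $\gamma_1$ and $\gamma_2$ to knots in the classes $m_1-a$ and $m_2-a$.
\end{lem}

\begin{proof}
The elliptic involution of $T$ rotates $\partial T$ by half a turn. Apply it to each level of $T\times[0,1]\subset Y_1$. Extend over $E_1$ by a diffeomorphism that is supported in a collar, is isotopic to the identity, and translates $\partial E_1$ by half a longitude. The result is a diffeomorphism of $Y_1$ that fixes $m_1$ and negates $a$. Its restriction to $\Sigma$ is an involution acting by $-1$ on $H_1(\Sigma)$, so it represents $\tau$. Use this map on $Y_1$ and the identity on $Y_2$.
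\end{proof}

We will compute with the characters $s_1^{m_1}s_2^{m_2}\lambda^a$. Such a character takes the value $s_i$ on $\hat F_i$. It takes the value
\[ u=s_1/s_2 \]
on the generator $F_1\cup-F_2$ of $H_2(Z)$. Its restriction to $H_2(\#^2(S^1\times S^2))$ is trivial exactly when $\lambda=1$.

\subsection{The two knots}

The manifolds $Z$, $\#^2(S^1\times S^2)$ and $W$ each have a unique torsion \spinc{} structure, which we denote by $\tor$.

\begin{lem}\label{lem_c}
The knot $c\subset Z$ has the following properties.
\begin{enumerate}
\item[(a)] For $u\ne1$, $\hfh(Z,\tor;u)=0$. For $u=1$, this group has a basis $b_0,b_1$ in consecutive degrees, and a generator of $H_1(Z)$ sends $b_1$ to $b_0$.
\item[(b)] For every character, $\hfh$ of the zero-surgery $Z_0(c)$ has dimension four in the torsion \spinc{} structure.
\item[(c)] The dimension of $\hfk(Z,c,\tor;u)$ does not depend on $u$.
\end{enumerate}
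\end{lem}

\begin{proof}
(a) The complex of $K_1\#K_2$ is the sum of the complex of the unknot and two unit squares, centered in Alexander gradings $1$ and $-1$. The squares do not contribute to the torsion \spinc{} structure of the zero-surgery. So $A_0(K_1\#K_2)$ is one-dimensional, $v_0$ and $h_0$ are isomorphisms, and \eqref{eq_cone} gives the dimensions. Likewise $HF^+(Z,\tor)$ consists of two towers, beginning in degrees $\pm\frac12$. Since $b_1(Z)=1$, the action of $H_1(Z)$ on $HF^\infty$ is the same as for $S^1\times S^2$ \cite[\S10]{OSprop}. It therefore sends the bottom of the upper tower to the bottom of the lower one.

(b) The knot $c$ lies on $\partial E_1$, and its torus framing is its Seifert framing. Thus $Z_0(c)=S^3_0(K_1)\#S^3_0(K_2)$. The group $A_0(K_1)$ is one-dimensional and $v_0=h_0=0$ on it. So $S^3_0(K_1)$ contributes dimension two for every character, and by duality so does $S^3_0(K_2)$.

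(c) Glue bordered Heegaard diagrams for $E_1$ and $E_2$ whose $\alpha$-arcs represent the meridian and longitude. Take the diagram for $E_2$ to be admissible. The interval of the gluing circle containing the basepoint is adjacent to the intervals $\rho_1$ and $\rho_3$. A second basepoint placed next to one of these intervals determines the curve on the torus parallel to one of the $\alpha$-arcs. One choice, say $\rho$, gives the longitude $c$, and the other, $\rho'$, gives the meridian.

Put the second basepoint next to $\rho$, on the $E_2$ side. Let $\cM$ be the type $A$ module of this doubly pointed diagram, counting curves that miss both basepoints. Every operation of $\cM$ with an input covering $\rho$ vanishes. By the pairing theorem \cite[Thm.~11.19]{LOT}, $\hfk(Z,c)$ is the homology of $\cM\boxtimes\cfd(E_1)$.

Twisting by $u$ weights a domain by $u^{\pm n}$, where $n$ is its multiplicity at $\rho'$. It therefore multiplies the arrows of $\cfd(E_1)$ by nonzero scalars. The standard model of $\cfd(E_1)$ is a graph consisting of a single cycle, which contains both an arrow $\rho_1$ and an arrow $\rho_3$ \cite[Thm.~11.26]{LOT}. The arrow $\rho$ contributes nothing to the tensor product, so we may delete it. What remains is a tree, and all the scalars can then be removed by rescaling its vertices. This rescaling respects the \spinc{} decomposition.
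\end{proof}

The untwisted complex $\cC(J)$ has vanishing differential and four generators $e_1,e_0,e_0',e_{-1}$. The Alexander and Maslov gradings of each generator are equal to its subscript \cite[\S9]{OSknot}. The twisted complex is also known \cite{JM,Fi}; we include a proof of the statement we need.

\begin{lem}\label{lem_J}
For a nontrivial character, $\cC(J)$ is homotopy equivalent to the Koszul complex of $(U,V)$, and $B(J)=0$.
\end{lem}

\begin{proof}
The twisted homology of $S^1\times S^2$ vanishes for every nontrivial character, so $B(J)=0$. The knot $J$ is fibered of genus one. Hence, for every character, $\hfk$ is one-dimensional in Alexander gradings $\pm1$, with generators $p,q$ of degrees $\pm1$, and vanishes in larger gradings.

Let $H$ be the group in Alexander grading zero. The Euler characteristic gives $\dim H\ge2$. Since $B(J)=0$, the differential obtained by setting $U=0$ and $V=1$ is acyclic, and each canceling pair contains $p$ or $q$. So $H$ has dimension two and lies in degree zero.

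The gradings now force the differential of a reduced model to be
\[ \partial p=Vx,\qquad\partial q=Ux',\qquad \partial y=U\alpha(y)p+V\beta(y)q\quad(y\in H). \]
Acyclicity at $(U,V)=(0,1)$ and $(1,0)$ shows that the vectors $x,x'$ and the functionals $\alpha,\beta$ are nonzero. The equation $\partial^2=0$ gives $\alpha(y)x=\beta(y)x'$ and $\alpha(x)=0$. After rescaling $q$, we have $x=x'$ and $\alpha=\beta$. This is the Koszul complex.
\end{proof}

\subsection{Proof of Proposition \ref{prop_twisted}}

By the adjunction inequality, a \spinc{} structure supporting $\hfh(Y;\chi)$ has first Chern class vanishing on the tori $a\times S^1$ and $b\times S^1$. It is then determined by the evaluations $2i$ and $2j$ of this class on $\hat F_1$ and $\hat F_2$, and these satisfy $|i|,|j|,|i-j|\le1$. Let $R^{i,j}(s_1,s_2,\lambda)$ be its contribution to $r(Y;s_1^{m_1}s_2^{m_2}\lambda^a)$, and put
\[ R=R^{-1,-1}+R^{0,0}+R^{1,1}. \]
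The terms of $R$ are computed by applying \eqref{eq_cone} to $c\#J$, with $s=s_1$ and $\cC(c\#J)\simeq\cC(c)\otimes\cC(J)$.

\begin{lem}\label{lem_R}
There is a constant $C$ such that:
\begin{enumerate}
\item[(a)] $R(s_1,s_2,\lambda)=C$ whenever $\lambda\ne1$;
\item[(b)] $R(s_1,s_2,1)=16$ whenever $s_1\ne s_2$;
\item[(c)] $R(s,s,1)\ge18$ for every $s$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Here $B(c\#J)=0$, so $R$ is the dimension of the homology of $(\cC(c)\otimes\cC(J))/(UV)$. By Lemma \ref{lem_J}, $\cC(J)$ is a free resolution of $\kk=\kk[U,V]/(U,V)$. Reducing a free complex modulo $UV$ is equivalent to taking the cone of $UV$, and $UV$ acts by zero on $\kk$. Hence $R=2\dim\hfk(Z,c,\tor;u)$, which is constant by Lemma \ref{lem_c}(c).

(b) When $\lambda=1$, we have
\begin{equation}\label{eq_sum}
A_j(c\#J)=\big(A_{j+1}(c)\otimes e_{-1}\big)\oplus\big(A_j(c)\otimes\langle e_0,e_0'\rangle\big)\oplus\big(A_{j-1}(c)\otimes e_1\big).
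\end{equation}
For $u\ne1$, Lemma \ref{lem_c}(a) gives $B(c)=0$, and so $B(c\#J)=0$. Since $c$ has a genus-one Seifert surface, $A_j(c)=0$ for $j\ne0$. Lemma \ref{lem_c}(b) and \eqref{eq_cone} give $\dim A_0(c)=4$. Therefore $R^{0,0}=8$ and $R^{1,1}=R^{-1,-1}=4$.

(c) Letting $s_2$ specialize to $s_1$ in the preceding computation, semicontinuity gives $R^{1,1}(s,s,1)\ge4$ and $R^{-1,-1}(s,s,1)\ge 4$. We must show that $R^{0,0}(s,s,1)\ge10$.

All the groups $A_j$ and $B$ are now untwisted. Normalize degrees so that $b_0,b_1\in B(c)$ have degrees $0$ and $1$. Then $B(c\#J)$ has dimensions
\[ (1,3,3,1)\quad\text{in degrees}\quad(-1,0,1,2). \]
For the knot $c$, the maps $v_1$ and $h_{-1}$ are isomorphisms. As $h_{-1}$ raises degree by two, $A_{-1}(c)$ lies in degrees $-2$ and $-1$. Thus $v_{-1}=0$.

Let $k\in\{0,1,2\}$ be the rank of $v_0$ for $c$. Its image is invariant under $H_1(Z)$, so it is spanned by $b_0$ when $k=1$. For generic $t$, the rank of $v_0+t\,h_0$ is at least $k$. Lemma \ref{lem_c}(b) and \eqref{eq_cone} then give $\dim A_0(c)\ge2+2k$. By \eqref{eq_sum},
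\[ \dim A_0(c\#J)\ge8+4k. \]

With respect to \eqref{eq_sum}, the map $v_0$ for $c\#J$ is $v_1\oplus v_0\oplus v_0\oplus v_{-1}$. This determines the graded dimension of its image, which is also the graded dimension of the image of $h_0$. In each degree, the rank of $v_0+s\,h_0$ is at most twice that dimension and at most the dimension of $B(c\#J)$. Substituting in \eqref{eq_cone} gives the following bounds.
\[
\begin{array}{c|c|c|c|c}
k&\dim A_0(c\#J)&\text{image of }v_0&\rk(v_0+s\,h_0)&R^{0,0}(s,s,1)\\\hline
0&\ge8&(1,1,0,0)&\le3&\ge10\\
1&\ge12&(1,3,0,0)&\le4&\ge12\\
2&\ge16&(1,3,2,0)&\le7&\ge10
\end{array}
\]
This proves (c).
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop_twisted}]
Linear independence follows from Lemma \ref{lem_mutant}. By the same lemma, the character $\zeta_1^{\gamma_1}\zeta_2^{\gamma_2}$ has parameters $(s_1,s_2,\lambda)$ equal to
\[ (\zeta_1,\zeta_2,\zeta_1\zeta_2^{-1})\ \text{ on }Y,\qquad(\zeta_1,\zeta_2,\zeta_1^{-1}\zeta_2^{-1})\ \text{ on }Y^\tau. \]

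If $i\ne j$, then $(i,j)$ is $(\pm1,0)$ or $(0,\pm1)$. By Lemma \ref{lem_c1}, $R^{\pm1,0}$ does not depend on $s_1$. For fixed $\zeta_2$, both values of $\lambda$ run once through $\mu_3$ as $\zeta_1$ does. So $R^{\pm1,0}$ contributes equally to the two sums. The same holds for $R^{0,\pm1}$, with the indices exchanged.

It remains to compare the contributions of $R$. Each sum has six terms with $\lambda\ne1$, each equal to $C$, and each contains the term $R(1,1,1)$. Let $\omega$ generate $\mu_3$. By Lemma \ref{lem_R}, the difference of the two sums is
\[
R(\omega,\omega,1)+R(\omega^2,\omega^2,1)-R(\omega,\omega^2,1)-R(\omega^2,\omega,1)\ge 36-32>0.\qedhere
\]
\end{proof}

\section{Seifert fibered gluings}\label{sec_seifert}

In this section we prove Proposition \ref{prop_untwist}. We use bordered Floer homology for torus boundary, including its twisted pairing theorem \cite[Chs.~9, 11]{LOT}, with scalars extended to $\kk$.

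\subsection{Loops and long chains}

We draw type $D$ structures as labeled graphs, with vertices $\bullet$ and $\circ$ for the two idempotents. Following Hanselman and Watson \cite{HW}, define segments
\begin{align*}
d_0&=\ \bullet\xrightarrow{\rho_{12}}\bullet,\\
d_k&=\ \bullet\xrightarrow{\rho_{123}}\circ\xrightarrow{\rho_{23}}\cdots\xrightarrow{\rho_{23}}\circ\xrightarrow{\rho_2}\bullet,\\
d_{-k}&=\ \bullet\xrightarrow{\rho_1}\circ\xleftarrow{\rho_{23}}\cdots\xleftarrow{\rho_{23}}\circ\xleftarrow{\rho_3}\bullet,
\end{align*}
where $k>0$ is the number of vertices $\circ$. A cyclic word in these segments defines a type $D$ structure, called a loop.

Let $X$ be a bordered manifold with torus boundary. Let $\sigma_0$ be the slope filled by the solid torus with loop $(d_0)$. Let $\sigma_\infty$ be the slope filled by the solid torus whose invariant is a single vertex $\circ$ with an arrow $\rho_{23}$. The loop $(d_k)$ then represents the solid torus filling $\sigma_0+k\sigma_\infty$, for suitable orientations of the slopes. When forming $Y_\gamma(G)$, we take $\sigma_0$ to be the meridian of $\gamma$ and $\sigma_\infty$ to be its framing.

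Fix a twisting $z^\eta$, with $\eta\subset X$, and let $\cM$ be the twisted module $\cfa(X)$ of an admissible diagram.

\begin{lem}\label{lem_chain}
Suppose that $\sigma_\infty$ has infinite order in $H_1(X;\Z)$. There is a number $k_0$, depending only on $\cM$, with the following property. If a loop $N'$ is obtained from a loop $N$ by replacing one segment $d_{\pm k}$ with $d_{\pm(k+1)}$, where $k\ge k_0$, then
\[ \dim H_*(\cM\boxtimes N')=\dim H_*(\cM\boxtimes N)+r(X(\sigma_\infty);z^\eta). \]
\end{lem}

\begin{proof}
Admissibility gives an $L$ such that every operation of $\cM$ with at least $L$ algebra inputs vanishes. Consider the generators of $\cM$ that pair with $\circ$. If $y$ occurs in $m_{j+1}(x,\rho_{23},\dots,\rho_{23})$, then the relative \spinc{} structures of $x$ and $y$ differ by $j\sigma_\infty$, with a fixed choice of sign. Applying a homomorphism $H_1(X)\to\Q$ that is nonzero on $\sigma_\infty$, we obtain a rational function $A$ on these generators with $A(y)=A(x)+j$ in this situation. Choose $L'$ with $|A|\le L'$.

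Let $n_1\to\dots\to n_{k+1}$ be the chain of $\rho_{23}$ arrows in the new segment of $N'$. Assign to $x\otimes n_i$ the \emph{level} $i-A(x)$. Terms of the differential that use only arrows of this chain preserve the level. Any other term can involve $n_i$ only when $i$ is within $L$ of an end of the chain.

For $k$ large, choose an integer $l$ at distance more than $L+L'+2$ from both ends of the chain. The generators with level in $[l,l+1)$ then span a direct summand. Each generator $x$ occurs in it exactly once, and its differential is $\sum_j m_{j+1}(\,\cdot\,,\rho_{23},\dots,\rho_{23})$. So this summand computes $\hfh(X(\sigma_\infty);z^\eta)$. The complementary summand is identified with $\cM\boxtimes N$ by sending $x\otimes n_i$ to $x\otimes n_{i-1}$ at all levels at least $l+1$.
\end{proof}

\subsection{Merging and symmetric polynomials}

For $\mathbf a\in\Z^3$, let $\ell(\mathbf a)$ be the loop $(d_{a_1}d_{a_2}d_{a_3})$. Let $\pi$ be the cyclic shift of $\Z^3$. We use two results of Hanselman and Watson; for the second, see \cite[Prop.~6.4]{HW} and \cite[\S1.2]{HWcable}.
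\begin{enumerate}
\item For each $k\in\Z$, the loops $\ell(k+1,k,k)$ and $\ell(k-1,k,k)$ are the invariants $\cfd$ of bordered solid tori.
\item Suppose that $\cfd(G)$ and $\cfd(G')$ are sums of loops of the form $\ell(\mathbf a)$. Their \emph{merge} is a bordered manifold obtained by gluing $G$ and $G'$ to two boundary tori of the product of a pair of pants and a circle. Its invariant is the sum, over the loops $\ell(\mathbf a)$ of $G$ and $\ell(\mathbf b)$ of $G'$, of
\[ \ell(\mathbf a+\mathbf b)\oplus\ell(\mathbf a+\pi\mathbf b)\oplus\ell(\mathbf a+\pi^2\mathbf b). \]
\end{enumerate}
Let $\mathcal G$ be the family of manifolds obtained from the solid tori in (1) by repeated merging. They are Seifert fibered over the disk.

It is convenient to encode loops by Laurent polynomials in $x_1,x_2,x_3$. Put
\[ [\mathbf a]=x^{\mathbf a}+x^{\pi\mathbf a}+x^{\pi^2\mathbf a}. \]
As $\mathbf a$ runs over the orbits of $\pi$, these polynomials form a basis for the cyclically invariant Laurent polynomials over $\Q$. For $G\in\mathcal G$, let $P_G$ be the sum of the $[\mathbf a]$ over the loops of $G$. Statement (2) says that merging multiplies these polynomials. Hence their rational span $\mathcal I$ is closed under multiplication.

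\begin{lem}\label{lem_newton}
If $3$ does not divide $d$, then $p_d=x_1^d+x_2^d+x_3^d$ lies in $\mathcal I$.
\end{lem}

\begin{proof}
Let $\epsilon_1,\epsilon_2,\epsilon_3$ be the elementary symmetric polynomials. The solid tori in (1) have polynomials $\epsilon_1\epsilon_3^k$ and $\epsilon_2\epsilon_3^{k-1}$. So $\mathcal I$ contains $\epsilon_1^i\epsilon_2^j\epsilon_3^k$ whenever $i,j\ge0$, $i+j\ge1$ and $k\in\Z$. Now $p_d$ is a polynomial in $\epsilon_1,\epsilon_2,\epsilon_3^{\pm1}$, homogeneous of degree $d$ in the $x_i$. No pure power of $\epsilon_3$ has this degree.
\end{proof}

\subsection{Proof of Proposition \ref{prop_untwist}}

\begin{proof}
For $d\equiv1\pmod3$, none of $d$, $d-2$ and $d+1$ is divisible by three. By Lemma \ref{lem_newton}, the polynomial
\[
\Xi_d=p_dp_{-d}-\tfrac13\big(p_dp_{-(d-2)}-p_2\big)-\tfrac23\big(p_dp_{-(d+1)}-p_{-1}\big)
\]
lies in $\mathcal I$. Choose once and for all an expression $\Xi_d=\sum_{G\in\mathcal G_d}c_{d,G}P_G$, with $\mathcal G_d\subset\mathcal G$ finite.

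Let $X$ be the exterior of $\gamma$, and let $\cM$ be its module twisted by $z^\eta$. Define a linear functional by
\[ \Phi([\mathbf a])=\dim H_*(\cM\boxtimes\ell(\mathbf a)). \]
The pairing theorem gives $\Phi(P_G)=r(Y_\gamma(G);z^\eta)$. So the right side of the desired identity is $\Phi(\Xi_d)$.

Put $q_e=[d,-e,0]+[d,0,-e]$. Then $p_dp_{-e}=[d-e,0,0]+q_e$, and therefore
\[ \Xi_d=[0,0,0]+q_d-\tfrac13q_{d-2}-\tfrac23q_{d+1}. \]
The slope $\sigma_\infty$ has infinite order in $H_1(X)$, because it maps to $[\gamma]\in H_1(Y)$. By Lemma \ref{lem_chain}, $\Phi(q_e)$ is an affine function of $e$ for $e\ge k_0$, and $k_0$ does not depend on $d$. Since $d=\frac13(d-2)+\frac23(d+1)$, we obtain
\[ \Phi(\Xi_d)=\Phi([0,0,0])\qquad\text{for }d\ge k_0+2. \]

Finally, $\ell(0,0,0)$ is a directed cycle of three arrows $\rho_{12}$. Over $\kk$, a cyclic permutation of three basis vectors is diagonalizable, with eigenvalues $\mu_3$. Thus $\ell(0,0,0)$ is the direct sum, over $\zeta\in\mu_3$, of the structures with one generator $x$ and $\delta^1x=\zeta\rho_{12}\otimes x$.

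Such a summand is the invariant of the solid torus $\nu(\gamma)$, with each domain weighted by $\zeta^n$. Here $n$ is the multiplicity in the region of the standard genus-one diagram that does not contain the basepoint. A point in this region and the basepoint together determine the core $\gamma$, so this weighting is the twisting $\zeta^{\pm\gamma}$. Hence $\Phi([0,0,0])=\sum_{\zeta\in\mu_3}r(Y;z^\eta\zeta^\gamma)$.
\end{proof}

\section{Proof of Theorem \ref{thm_main}}\label{sec_proof}

\begin{thmmain}
For every $g\ge 2$ and every nontrivial $\varphi\in\mcg(S_g)$, there is a manifold-surface pair $(M,f)$ with $r(M)\ne r(M_f^\varphi)$.
\end{thmmain}

\begin{proof}
By Proposition \ref{prop_cl}, we may assume that $\varphi=\tau$. Take $Y$, $\gamma_1$ and $\gamma_2$ from Proposition \ref{prop_twisted}, and frame the two knots. Let $Y^*$ stand for either $Y$ or $Y^\tau$.

First apply Proposition \ref{prop_untwist} to $\gamma_2$, with twisting $\zeta_1^{\gamma_1}$. Choose one value $d$ that works for both manifolds $Y^*$ and all three values of $\zeta_1$. Then
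\[
\sum_{\zeta_1,\zeta_2\in\mu_3}r(Y^*;\zeta_1^{\gamma_1}\zeta_2^{\gamma_2})=\sum_{G\in\mathcal G_d}c_{d,G}\sum_{\zeta_1\in\mu_3}r(Y^*_{\gamma_2}(G);\zeta_1^{\gamma_1}).
\]

There is a class in $H^1(Y^*;\Q)$ that vanishes on $\gamma_2$ but not on $\gamma_1$. It restricts to zero on $\partial\nu(\gamma_2)$, so it extends over $G$. Hence $\gamma_1$ has infinite order in $H_1(Y^*_{\gamma_2}(G))$. We may therefore apply Proposition \ref{prop_untwist} to $\gamma_1$, with trivial twisting. Choose one value $d'$ that works for all of these finitely many manifolds. Writing $Y^*(G',G)$ for the result of gluing in $G'$ at $\gamma_1$ and $G$ at $\gamma_2$, we get
\[
\sum_{\zeta_1,\zeta_2\in\mu_3}r(Y^*;\zeta_1^{\gamma_1}\zeta_2^{\gamma_2})=\sum_{G\in\mathcal G_d}\ \sum_{G'\in\mathcal G_{d'}}c_{d,G}\,c_{d',G'}\;r(Y^*(G',G)).
\]

The left side takes different values for $Y$ and $Y^\tau$, while the coefficients on the right are the same for both. So $r(Y(G',G))\ne r(Y^\tau(G',G))$ for some $G$ and $G'$. Both gluings take place away from $\Sigma$. Thus $\Sigma$ separates $M=Y(G',G)$, and the mutant of $M$ along $\Sigma$ is $Y^\tau(G',G)$.
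\end{proof}

\section{Hyperbolic mutants}\label{sec_hyp}

\begin{thmhyp}
For every $g\ge 2$, every nontrivial $\varphi\in\mcg(S_g)$ and every $n$, there is a manifold-surface pair $(M,f)$ such that $M$ and $M_f^\varphi$ are hyperbolic, the surface is incompressible in both, and $|r(M)-r(M_f^\varphi)|>n$.
\end{thmhyp}

\begin{proof}
Start with a pair given by Theorem \ref{thm_main}, with sides $M_1$ and $M_2$. By a theorem of Myers \cite[Thm.~1.1]{My}, each $M_i$ contains a null-homotopic knot $\kappa_i$ whose exterior is irreducible, boundary-irreducible, atoroidal and anannular. By Thurston's hyperbolization theorem \cite{Th}, this exterior is hyperbolic, with one cusp and totally geodesic boundary. Applying the hyperbolic Dehn surgery theorem to its double shows that all but finitely many surgeries on $\kappa_i\subset M_i$ are hyperbolic with totally geodesic boundary.

Glue two such surgered manifolds along their boundaries by any map. Each piece is irreducible, boundary-irreducible, atoroidal and anannular. So the common boundary is incompressible, and the union is hyperbolic by the hyperbolization theorem for Haken manifolds.

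Now let $\kappa$ be a null-homologous knot in any closed manifold $W$. Its meridian has infinite order in the homology of its exterior. Apply Lemma \ref{lem_chain} to the loops $(d_k)$, with $\sigma_\infty$ the meridian and $\sigma_0$ the Seifert longitude. We find that
\[ r(W_k(\kappa))=k\,r(W)+\text{constant}\qquad\text{for large }k. \]
The knots $\kappa_i$ are null-homologous in $M_i$, so they have the same Seifert framings in $M$ and in its mutant. A sufficiently large surgery on $\kappa_1$ makes the first side hyperbolic and keeps the difference of the dimensions nonzero. A sufficiently large surgery on $\kappa_2$ then makes the second side hyperbolic and makes the absolute value of the difference exceed $n$.
\end{proof}

\section{Implications}\label{sec_impl}

\subsection{Bordered Heegaard Floer homology}

Strongly based mapping classes act on modules over the bordered algebra of a surface, by tensoring with the bimodules of their mapping cylinders. Lipshitz, Ozsv\'ath and Thurston proved that this action is faithful on the next-to-extremal summands of the algebra \cite{LOTfaith}. For ungraded modules over the middle summand, Clarkson proved that the action is nontrivial for classes that project to neither the identity nor $\tau$ \cite[\S7]{Cl}. Theorem \ref{thm_main} removes the second exception.

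\begin{cor}
Let $\varphi$ be a strongly based mapping class with nontrivial image in $\mcg(S_g)$, where $g\ge2$. There is a bordered three-manifold $N$ such that $\cfd(N)$ and $\widehat{CFDA}(\varphi,0)\boxtimes\cfd(N)$ are not homotopy equivalent, even as ungraded type $D$ structures.
\end{cor}

\begin{proof}
Let $N$ be one side of a pair given by Theorem \ref{thm_main}. Pairing the two type $D$ structures with $\cfa$ of the other side computes $\hfh(M)$ and $\hfh(M_f^\varphi)$, which have different dimensions.
\end{proof}

\subsection{Instanton homology and knots}

Baldwin and Sivek also conjectured that genus-two mutation preserves the rank of framed instanton homology $I^\#$. Theorem \ref{thm_main} shows that this conjecture and the expected equality $\dim_{\mathbb C}I^\#(M;\mathbb C)=r(M)$, both discussed in \cite[\S1]{BS}, cannot hold together for all closed three-manifolds.

Our examples for $\tau$ have first Betti number at least two, since the classes in $H^1(Y)$ that vanish on $\gamma_1$ and $\gamma_2$ survive every gluing and surgery that we perform. We therefore do not decide whether genus-two mutation preserves $r$ for rational homology spheres. Nor do we answer the question of Moore and Starkston \cite{MS} about the total dimension of $\hfk$ for knots in $S^3$.

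\end{document}
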